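\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Ordered attractors and inertial manifolds induced by noise]{Random dynamical systems with an invariant $k$-cone: ordered attractors and inertial manifolds induced by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

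\begin{document}

\begin{abstract}
We study nonlinear random dynamical systems in a separable Banach space that are monotone with respect to a cone of rank $k$. Without noise, such a cone puts no bound on the dimension of the attractor. We prove that under a nondegeneracy condition on the noise, the whole random attractor is ordered and embeds in $\R^k$ as a cellular set of measure zero. No smoothness, spectral gap or squeezing property is assumed. For independent noise we deduce an exponential squeezing property and, for quadratic cones in a Hilbert space, a $k$-dimensional random inertial manifold with asymptotic phase. The case $k=1$ is synchronization by noise. As an application, the attractor of a delay equation with monotone negative feedback, whose dimension can be arbitrarily large, becomes a planar continuum of zero area under additive noise of any intensity.
\end{abstract}
\maketitle

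\section{Introduction}

Inertial manifolds reduce the long-time behavior of a dissipative system to finitely many degrees of freedom. Their geometric construction \cite{FST,MPS88} rests on two properties of the difference of two solutions. The \emph{cone condition} says that a difference which has entered a certain cone stays there. The \emph{squeezing property} says that a difference which never enters the cone decays exponentially. The first gives invariant Lipschitz graphs, and the second makes them attract \cite{Rob}. Both follow from a spectral gap, which is the usual hypothesis for random invariant and inertial manifolds \cite{BF,DLS}.

Lian and Wang \cite{LW} developed the linear theory of the cone condition for random systems in a Banach space. They showed that a measurably contracting cone of rank $k$, in the sense of \cite{FO,KLS}, yields a dominated splitting, and they proposed this as a step towards random inertial manifolds and the dynamics of nonlinear stochastic equations. This raises the question of what a $k$-cone, by itself, says about a nonlinear random system. In the absence of noise it says nothing about the size of the attractor. For example, scalar reaction--diffusion equations preserve a cone of rank one and have attractors of arbitrarily large dimension. We show that in the presence of noise the cone suffices.

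Let $C$ be a $k$-cone in a separable Banach space $X$. Thus $X=E\oplus L$ with $\dim E=k$, $E\subset C$ and $L\cap C=\{0\}$. Let $\pi$ be the projection onto $E$ along $L$. Call a map $\Phi$ \emph{monotone} if $x-y\in C\setminus\{0\}$ implies $\Phi x-\Phi y\in C\setminus\{0\}$. Our first result is the following (Theorem \ref{T:attractor} gives a version for general ergodic noise).

\begin{thmA}
Suppose that $E\setminus\{0\}\subset\Int C$, and that a system of independent, identically distributed, continuous monotone maps has a random attractor $\A$. Suppose that two independent copies $\A,\A'$ satisfy $\A-\A'\subset C\setminus\{0\}$ with positive probability. Then, almost surely, $x-y\in C$ for all $x,y\in\A(\w)$, and $\pi$ maps $\A(\w)$ homeomorphically onto a cellular subset of $E$ of Lebesgue measure zero. In particular, the topological dimension of $\A(\w)$ is at most $k-1$.
\end{thmA}

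For stochastic differential equations, additive noise acting along a single vector of $\Int C$ is enough (Theorem \ref{T:SDE}).

When $k=1$, Theorem A says that the attractor is a point. This phenomenon, synchronization by noise, has been studied extensively for order-preserving systems \cite{CF,AC,CS,FGS,BS}. The arguments there enclose orbits in order intervals, and so depend on the convexity of a positive cone. For $k\ge2$ the order relation is in general not transitive, and there are no intervals. Nor can one expect collapse to a point. Indeed, $\R^2$ is itself a $2$-cone, and planar equations with additive noise can have a positive Lyapunov exponent \cite{CE}.

The deterministic theory for $k\ge2$ describes the order structure of individual limit sets \cite{Sa,FWW} and, more recently, of connected components of the Birkhoff center \cite{CZZ}. Ordered one-dimensional random attractors have been found for strongly coupled oscillators \cite{CSZ,CLW}, where the reduction comes from the strength of the coupling. We know of no earlier result in which noise orders the attractor with respect to a cone of higher rank.

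The proof has two parts. First, a zero--one law shows that the attractor almost surely misses any given unordered set, so that $\pi\A(\w)$ has measure zero. Second, invariance of domain shows that a point of $\A(\w)$ lying over the boundary of $\pi\A(\w)$ is ordered with every other point of $\A(\w)$. By the first part, every point lies over the boundary.

Our nondegeneracy condition is modeled on the splitting condition of Dubins and Freedman \cite{DF} (see also \cite{BL}). For maps that are monotone in the classical sense, D\'iaz and Matias \cite{DM} and Matias and Silva \cite{MS} used that condition to bound the measure of one-dimensional projections. The first part of our proof extends their idea. The second part takes the place of order intervals.

Both parts can be made quantitative (see Theorems \ref{T:squeeze} and \ref{T:IM}).

\begin{thmB}
Let $\vp^n(\w)$ be a composition of independent, identically distributed, dissipative monotone maps. Suppose that two independent realizations of the noise can move any given ball to two mutually ordered positions.
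\begin{itemize}
\item[(i)] If $C$ is regular \textup{(Definition \ref{D:regular})}, there are $c,\gamma>0$ such that almost surely, for all large $n$ and uniformly for $x,y$ in bounded sets,
\[
|\vp^n(\w)x-\vp^n(\w)y|\le c\,|\pi(\vp^n(\w)x-\vp^n(\w)y)|+2c\,e^{-\gamma n}.
\]
\item[(ii)] If $C$ is a quadratic cone in a Hilbert space and the maps send it into a narrower one, then there is a $k$-dimensional random inertial manifold with asymptotic phase.
\end{itemize}
\end{thmB}

Thus the squeezing property, which the classical theory assumes, is here a consequence of the cone condition. Remark \ref{R:example} gives a map with no finite-dimensional attracting set that acquires an inertial manifold under arbitrarily weak scalar noise.

Many systems preserve a cone of low rank for structural reasons, whatever the size of their parameters. Negative feedback gives the basic examples with $k=2$ (see Theorems \ref{T:delay} and \ref{T:SDE}).

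\begin{thmC}\leavevmode
\begin{itemize}
\item[(i)] Let $\mu>0$ and $\sigma\ne0$. Let $f$ be bounded, continuous and strictly decreasing, and let $W$ be a Brownian or fractional Brownian motion. Then the evaluation $x\mapsto(x(0),x(-1))$ embeds the random attractor of
\begin{equation}\label{E:delay}
dx(t)=\big[-\mu x(t)+f(x(t-1))\big]\,dt+\sigma\,dW(t)
\end{equation}
in the plane, as a nonseparating continuum of area zero.
\item[(ii)] Consider a dissipative, globally Lipschitz, monotone cyclic system with negative feedback in $\R^d$, driven by nondegenerate additive white noise. For every $d$, its random attractor is a Lipschitz graph over a planar set of box dimension less than $2$, and the sum of its two largest Lyapunov exponents is negative.
\end{itemize}
\end{thmC}

For $\sigma=0$, the attractor of \eqref{E:delay} has a Morse decomposition by oscillation number \cite{MP}. If $f(0)=0$, it contains the unstable manifold of $0$, whose dimension tends to infinity as $f'(0)\to-\infty$. The classical planarity theorems concern parts of this attractor, namely the slowly oscillating part \cite{Wa} and individual limit sets \cite{MPS96}; see \cite{MPSm} for cyclic systems. Theorem C says that for every $\sigma\neq0$ the entire attractor is planar.

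Section 2 contains the hypotheses and precise statements. Section 3 contains the topological lemmas. Theorems A, B and C are proved in Sections 4, 5 and 6, respectively. The Appendix lists the standard results that we use.

\section{Settings and Main Results}

\subsection{Settings}

\subsubsection{Random dynamical system}
Let $(X,|\cdot|)$ be a separable Banach space and $B_R$ its closed ball of radius $R$ about $0$. Let $\theta$ be an invertible, ergodic, measure-preserving transformation of a complete probability space $(\Omega,\F,\PP)$. Let $\vp(\w):X\to X$ be continuous for every $\w$, with $\w\mapsto\vp(\w)x$ measurable for every $x$. Put
\[
\vp^n(\w)=\vp(\theta^{n-1}\w)\circ\cdots\circ\vp(\w).
\]
The \emph{past} is the $\sigma$-algebra generated by the maps $\vp(\theta^{-n}\w)$, $n\ge1$. A \emph{future} is a $\sigma$-algebra $\F^+\subset\F$ such that $\vp$ is $\F^+$-measurable and $\theta^{-1}\F^+\subset\F^+$. We fix a future; unless stated otherwise it is the smallest one. All $\sigma$-algebras on $\Omega$ are completed. Questions of measurability are settled by (A2) of the Appendix.

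Let $\mathcal K$ be the Polish space of nonempty compact subsets of $X$ with the Hausdorff metric. An \emph{attractor} is a measurable map $\A:\Omega\to\mathcal K$ such that $\vp(\w)\A(\w)=\A(\theta\w)$ almost surely and, for every $K\in\mathcal K$,
\[
\sup_{x\in K}\dist\big(\vp^n(\theta^{-n}\w)x,\A(\w)\big)\to0\quad\text{in probability}.
\]
Every pullback attractor of bounded sets is an attractor in this sense.

\subsubsection{$k$-cones}
\begin{definition}
Let $k\ge1$. A closed set $C\subset X$ with $\R C=C$ is a \emph{$k$-cone} if there are closed subspaces $E$ and $L$ with $X=E\oplus L$, $\dim E=k$, $E\subset C$ and $L\cap C=\{0\}$.
\end{definition}
We fix $E$ and $L$, and write $\pi$ for the projection onto $E$ along $L$. We put $B^E_r=B_r\cap E$ and normalize Lebesgue measure on $E$ by $\vol B_1^E=1$.

A set is \emph{ordered} if all differences of its points lie in $C$. It is \emph{unordered} if no difference of distinct points does. So $\pi$ is injective on ordered sets, and each fiber $\pi^{-1}(u)$ is unordered. A \emph{monotone map} is a continuous $\Phi:X\to X$ such that
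\[
x-y\in C\setminus\{0\}\quad\Longrightarrow\quad\Phi x-\Phi y\in C\setminus\{0\}.
\]
The preimage of an unordered set under a monotone map is unordered.

The closed sets
\[
U_r=\{v\in B_{r/2}:\ v+e\in C\text{ for all }e\in E\text{ with }|e|\ge r\}
\]
increase with $r$ and are star-shaped about $0$. If $E\setminus\{0\}\subset\Int C$, every bounded set lies in some $U_r$, because the unit sphere of $E$ is compact.

\begin{definition}\label{D:regular}
The cone $C$ is \emph{regular} if there is $c\ge2$ such that $B_1\subset U_c$ and $|v|\le c|\pi v|$ for all $v\in C$.
\end{definition}
The second requirement is the strong normality of \cite{LW}. If $\dim X<\infty$, regularity is equivalent to $E\setminus\{0\}\subset\Int C$.

A \emph{$k$-cell} is a set homeomorphic to $B_1^E$. A compact set $Z\subset E$ is \emph{cellular} if every neighborhood of $Z$ contains a $k$-cell with $Z$ in its interior. A cellular set is connected, and for $k\ge2$ so is its complement.

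\subsection{Main Results}
We use the following conditions.
\begin{itemize}
\item[{\bf H1)}] Each $\vp(\w)$ is monotone.
\item[{\bf H2)}] There is an attractor $\A$, and almost surely $\A(\w)-\A(\w)\subset U_r$ for some $r=r(\w)$.
\item[{\bf H3)}] Let $\kappa_\w$ be the conditional law of $\A$ given $\F^+$. Then
\[
p(\w):=(\kappa_\w\otimes\kappa_\w)\big\{(K,K'):\ K-K'\subset C\setminus\{0\}\big\}
\]
is positive with positive probability.
\end{itemize}

\begin{theorem}\label{T:attractor}
Assume {\rm H1)--H3)}. Then almost surely $\A(\w)$ is ordered, and $\pi$ maps it homeomorphically onto a cellular set with $\vol\pi\A(\w)=0$. Consequently $\A(\w)$ has topological dimension at most $k-1$, and it is a point if $k=1$.
\end{theorem}

The remaining abstract results concern independent noise.
\begin{itemize}
\item[{\bf I1)}] The random maps $\vp(\theta^n\w)$, $n\in\mathbb Z$, are independent.
\item[{\bf I2)}] The function $b(\w)=\sup_x\big(|\vp(\w)x|-\frac12|x|\big)$ is integrable.
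\item[{\bf I3)}] For every $R>0$ there is $m\ge1$ such that
\[
(\PP\otimes\PP)\big\{(\w,\w'):\ \vp^m(\w)B_R-\vp^m(\w')B_R\subset C\setminus\{0\}\big\}>0.
\]
\end{itemize}
The constant $\frac12$ in I2) is a normalization: any constant below $1$ reduces to it on passing to an iterate.

Conditions H3) and I3) ask that the noise can displace a whole set, which small bounded noise may fail to do. Ergodicity alone already orders the sample measures, defined in (A4). The next theorem is the counterpart in rank $k$ of the weak synchronization results in \cite{CS,FGS}.

\begin{theorem}\label{T:measure}
Assume {\rm H1)}, {\rm I1)} and $\Int C\ne\emptyset$. Let $\rho$ be a stationary probability measure, and suppose that for every $z\in X$ the Ces\`aro means of the laws of $\vp^n(\cdot)z$ converge weakly to $\rho$. Then the sample measure $\rho_\w$ has ordered support almost surely.
\end{theorem}

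\begin{theorem}\label{T:squeeze}
Assume {\rm H1)} and {\rm I1)--I3)}, and let $C$ be regular. There is $\gamma>0$ such that for almost every $\w$, all sufficiently large $n$, and both $\Phi=\vp^n(\w)$ and $\Phi=\vp^n(\theta^{-n}\w)$:
\begin{itemize}
\item[(i)] $\vol\pi\Phi(B_{e^{\gamma n}})\le e^{-k\gamma n}$;
\item[(ii)] if $|x|,|y|\le e^{\gamma n/2}$, then $v=\Phi x-\Phi y$ satisfies
\[
\dist(v,C)\le c\,e^{-\gamma n},\qquad |v|\le c|\pi v|+2c\,e^{-\gamma n}.
\]
\end{itemize}
If there is an attractor, then {\rm H2)} and {\rm H3)} hold. If moreover there is $\varepsilon\in(0,1)$ with $|\vp(\w)x-\vp(\w)y|\ge\varepsilon|x-y|$ whenever $x-y\in C$, then the upper box dimension of $\A(\w)$ is almost surely at most $k-k\gamma/\log(1/\varepsilon)$.
\end{theorem}

\begin{theorem}\label{T:IM}
Let $X$ be a Hilbert space, $P=\pi$ an orthogonal projection of rank $k$, $Q=I-P$, and $C=\{v:|Qv|\le|Pv|\}$. Assume {\rm H1)} and {\rm I1)--I3)}, and suppose that for some constant $a<1$,
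\begin{equation}\label{E:strict}
x-y\in C\ \Longrightarrow\ |Q(\vp(\w)x-\vp(\w)y)|\le a\,|P(\vp(\w)x-\vp(\w)y)|.
\end{equation}
Then there is a random compact set $\M$, measurable with respect to the past, such that almost surely:
\begin{itemize}
\item[(i)] $\M(\w)$ is the graph of a $1$-Lipschitz map from a $k$-cell in $E$ into $E^\perp$;
\item[(ii)] $\vp(\w)\M(\w)\subset\M(\theta\w)$;
\item[(iii)] for every bounded set $B$ there are $s\in\mathbb N$ and $K<\infty$, depending on $\w$ and $B$, such that each $x\in B$ has a point $z\in\M(\theta^s\w)$ with
\[
|\vp^{s+n}(\w)x-\vp^n(\theta^s\w)z|\le Ke^{-\gamma n},\qquad n\ge0;
\]
\item[(iv)] $\M(\w)\supset\A(\w)$, if there is an attractor $\A$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:example}
Let $\dim X=\infty$, $J=P+\frac14Q$ and $F(x)=\psi(|x|)Jx$. Here $\psi>0$ is $C^1$, equals $8$ near $0$ and $\frac12$ near infinity, and satisfies $|s\psi'(s)|\le\psi(s)/10$. Then $F(x)-F(y)$ is a positive multiple of $(J+J')(x-y)$ for some $J'$ with $\|J'\|\le\frac1{10}$. This gives H1) and \eqref{E:strict} with $a=\frac12$.

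Near $0$ the map $F$ expands every direction, so no compact set attracts the unit ball. However, let $e\in E\setminus\{0\}$ and let $\xi_n$ be independent standard Gaussian variables. For every $\sigma\neq0$, the maps $x\mapsto F(x)+\sigma\xi_ne$ satisfy I1)--I3), and so they have a $k$-dimensional inertial manifold.
\end{remark}

We now turn to differential equations. Their solution cocycles are denoted by $\vp_t(\w)$.

\begin{theorem}\label{T:delay}
Let $\mu>0$ and $\sigma\ne0$, and let $f:\R\to\R$ be bounded, continuous and strictly decreasing. Let $W$ be a two-sided fractional Brownian motion of Hurst index $H\in(0,1)$. Then \eqref{E:delay} has a pullback attractor $\A$ in $C([-1,0])$. Almost surely, the difference of any two elements of $\A(\w)$ changes sign at most once. Moreover $\Pi x=(x(0),x(-1))$ maps $\A(\w)$ homeomorphically onto a continuum of area zero that does not separate $\R^2$.
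\end{theorem}

\begin{theorem}\label{T:SDE}
Let $C$ be a regular $k$-cone in $\R^d$. Let $f\in C^1(\R^d,\R^d)$ have bounded derivative and satisfy, for some $c_1,c_2>0$,
\[
\langle f(x),x\rangle\le c_1-c_2|x|^2,\qquad e^{tDf(x)}C\subset C\qquad(x\in\R^d,\ t\ge0).
\]
Let $W$ be a standard Brownian motion, and $\sigma$ a matrix whose range contains a nonzero vector of $\Int C$. Then $dx=f(x)\,dt+\sigma\,dW$ has a pullback attractor $\A$, and there is $\delta>0$ such that almost surely:
\begin{itemize}
\item[(i)] $\A(\w)$ is ordered, and is a Lipschitz graph over a cellular subset of $E$ of upper box dimension at most $k-\delta$;
\item[(ii)] $\limsup_{t\to\infty}\frac1t\log\|\bigwedge^kD\vp_t(\w)(x)\|\le-\delta$ for Lebesgue-almost every $x$.
\end{itemize}
In particular, the $k$ largest Lyapunov exponents of any absolutely continuous stationary measure have a negative sum.
\end{theorem}

Our construction of an invariant manifold beyond the attractor uses Kirszbraun's theorem, and for this reason it is limited to quadratic cones. Theorems \ref{T:delay} and \ref{T:SDE} do not assert that such a manifold exists.

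\section{Properties of monotone maps}

An \emph{ordered cell} is a $k$-cell $\Delta\subset X$ that is ordered. Its \emph{rim} $\partial\Delta$ is the image of the unit sphere of $E$ under a homeomorphism $B_1^E\to\Delta$. We say that $\Delta$ \emph{surrounds} a point $y$ if there is a path from $\Delta\setminus\partial\Delta$ to $y$ all of whose points $q$ satisfy $q-\partial\Delta\subset C\setminus\{0\}$. The basic example is
\begin{equation}\label{E:flat}
x-y\in U_r\quad\Longrightarrow\quad x+B_r^E\ \text{ surrounds }y.
\end{equation}
To see this, use the segment from $x$ to $y$. For $s\in[0,1]$ and $e\in E$ with $|e|=r$, we have $s(x-y)\in U_r$, and hence $e+s(x-y)\in C\setminus\{0\}$.

\begin{lemma}\label{L:cell}
Let $\Phi$ be monotone and let $\Delta$ be an ordered cell. Then $\pi\Phi(\Delta)$ is a $k$-cell in $E$ with boundary $\pi\Phi(\partial\Delta)$. If $\Delta$ surrounds $y$, then $\pi\Phi y\in\Int\pi\Phi(\Delta)$.
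\end{lemma}
\begin{proof}
If $x-x'\in C\setminus\{0\}$, then $\Phi x-\Phi x'\in C\setminus\{0\}$, and so $\pi\Phi x\ne\pi\Phi x'$. Thus $\pi\Phi$ is injective on $\Delta$, and the first assertion follows from (A1). For the same reason, the image under $\pi\Phi$ of the path leading to $y$ avoids $\pi\Phi(\partial\Delta)$. It starts in the interior of $\pi\Phi(\Delta)$, so it stays there.
\end{proof}

The next lemma turns a volume bound into a squeezing estimate.

\begin{lemma}\label{L:squeeze}
Let $C$ be regular and $\Phi$ monotone, and suppose that $\vol\pi\Phi(B_{(2c+1)R})\le\delta^k$. Then for all $x,y\in B_R$ there is $q\in X$ with
\[
q-x\in C,\qquad q-y\in C,\qquad|\pi(\Phi q-\Phi x)|\le\delta.
\]
Consequently $v=\Phi x-\Phi y$ satisfies $\dist(v,C)\le c\delta$ and $|v|\le c|\pi v|+2c\delta$.
\end{lemma}
\begin{proof}
Let $\Delta=x+B^E_{2cR}$, which lies in $B_{(2c+1)R}$. The cell $\pi\Phi(\Delta)$ contains $\pi\Phi x$ and has volume at most $\delta^k$. So it has a boundary point within distance $\delta$ of $\pi\Phi x$. By Lemma \ref{L:cell}, this point is $\pi\Phi q$ for some $q\in\partial\Delta$. We have $q-x\in E\subset C$, and $q-y\in C$ because $x-y\in U_{2cR}$.

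Now write $v=(\Phi q-\Phi y)-(\Phi q-\Phi x)$. Both terms lie in $C$, and their projections have norms at most $|\pi v|+\delta$ and $\delta$, respectively. The estimates follow from regularity.
\end{proof}

\section{Proof of Theorem A}

\subsection{Proof of Theorem \ref{T:attractor}}
We first approximate the attractor by images of deterministic sets.

\begin{lemma}\label{L:approx}
Assume {\rm H2)}. There are $K_j\in\mathcal K$, $r_j>0$ and $n_j\to\infty$ with the following property. Put $\Phi_j=\vp^{n_j}(\theta^{-n_j}\w)$, $\A_j=\A(\theta^{-n_j}\w)$ and $K_j'=K_j+B^E_{r_j}$. Then almost surely, for all large $j$,
\begin{equation}\label{E:approx}
\A_j\subset K_j,\qquad\A_j-\A_j\subset U_{r_j},\qquad\sup_{x\in\Phi_jK_j'}\dist(x,\A(\w))\le1/j.
\end{equation}
In particular, $\A$ is measurable with respect to the past.
\end{lemma}
\begin{proof}
The law of $\A$ on $\mathcal K$ is tight, and the union of a compact family of compact sets is compact. So we can choose $K_j$ and $r_j$ such that each of the first two inclusions fails with probability at most $2^{-j}$, whatever $n_j$ is. Since $K_j'$ is compact, we can then choose $n_j\ge j$ such that the third condition fails with probability at most $2^{-j}$. The Borel--Cantelli lemma gives \eqref{E:approx}.

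Finally, $\A(\w)=\Phi_j\A_j\subset\Phi_jK_j'$ for large $j$. So $\A(\w)$ is the Hausdorff limit of the sets $\Phi_jK_j'$, which depend only on the past.
\end{proof}

\begin{prop}[Zero--one law]\label{P:01}
Assume {\rm H1)--H3)}. Let $h(\w,x)\ge0$ be $\F^+$-measurable in $\w$ and continuous in $x$. Suppose that each set $\Lambda(\w)=\{x:h(\w,x)=0\}$ is unordered. Then $\A(\w)\cap\Lambda(\w)=\emptyset$ almost surely.
\end{prop}
\begin{proof}
If $K-K'\subset C\setminus\{0\}$, an unordered set cannot meet both $K$ and $K'$. Hence, for every closed unordered set $\Lambda$,
\begin{equation}\label{E:hit}
\kappa_\w\{K:K\cap\Lambda\ne\emptyset\}\le\sqrt{1-p(\w)}.
\end{equation}

The $\sigma$-algebras $\F_n=\theta^n\F^+$ increase with $n$. By Lemma \ref{L:approx}, the event $Z=\{\A\cap\Lambda\ne\emptyset\}$ belongs to the $\sigma$-algebra that they generate. Let $\Lambda_n(\w)$ be the preimage of $\Lambda(\w)$ under $\vp^n(\theta^{-n}\w)$. This set is closed and unordered, and it is the zero set of an $\F_n$-measurable continuous function. By invariance of the attractor,
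\[
Z=\{\A(\theta^{-n}\w)\cap\Lambda_n(\w)\ne\emptyset\}.
\]
The conditional law of $\A(\theta^{-n}\w)$ given $\F_n$ is $\kappa_{\theta^{-n}\w}$. So \eqref{E:hit} gives
\[
\PP(Z\mid\F_n)(\w)\le\sqrt{1-p(\theta^{-n}\w)}.
\]
By H3) and ergodicity, the lower limit of the right side is almost surely less than $1$. By L\'evy's zero--one law, the left side converges almost surely to the indicator of $Z$. Hence $\PP(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:attractor}]
Apply Proposition \ref{P:01} with $h(\w,x)=|\pi x-u|$. It gives $\PP(u\in\pi\A)=0$ for every $u\in E$. By Fubini's theorem, $\vol\pi\A(\w)=0$ almost surely. Fix an $\w$ for which this and \eqref{E:approx} hold.

Let $x\in\A(\w)$. For large $j$, choose $x_j\in\A_j$ with $\Phi_jx_j=x$, and put
\[
\Delta_j=x_j+B^E_{r_j}\subset K_j',\qquad D_j=\pi\Phi_j(\Delta_j).
\]
By \eqref{E:flat} and \eqref{E:approx}, the cell $\Delta_j$ surrounds every point of $\A_j$. So Lemma \ref{L:cell} gives $\pi\A(\w)\subset\Int D_j$. Also, $D_j$ lies within distance $\|\pi\|/j$ of $\pi\A(\w)$. Thus $\pi\A(\w)$ is cellular.

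Now let $y\in\A(\w)$. We show that $x-y\in C$. Since $\pi\A(\w)$ has measure zero, there are points $u_i\notin\pi\A(\w)$ with $u_i\to\pi x$. For each $i$, choose $j=j(i)\ge i$ so large that $u_i\notin D_j$. The segment from $\pi x$ to $u_i$ meets the boundary of $D_j$. By Lemma \ref{L:cell}, it therefore contains $\pi w_i$ for some $w_i\in\Phi_j(\partial\Delta_j)$.

Every point of $\partial\Delta_j$ differs from every point of $\A_j$ by an element of $C$. By monotonicity,
\[
w_i-x\in C,\qquad w_i-y\in C.
\]
Since $\dist(w_i,\A(\w))\le1/i$, a subsequence of $(w_i)$ converges to some $w$. Then $\pi w=\pi x$ and $w-x\in C$, which forces $w=x$. Hence $x-y=w-y\in C$.

So $\A(\w)$ is ordered. The map $\pi$ is therefore injective on this compact set, and is a homeomorphism onto its image. The image has empty interior, so its dimension is at most $k-1$ by (A1). If $k=1$, it is a connected null subset of a line, that is, a point.
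\end{proof}

Under the assumptions of Theorem A, H2) is automatic. By Lemma \ref{L:approx} and independence, $\A$ is independent of $\F^+$. So $\kappa_\w$ is the law of $\A$, and H3) is the stated hypothesis. This proves Theorem A.

\subsection{Proof of Theorem \ref{T:measure}}
Write $\Phi_n=\vp^n(\theta^{-n}\w)$ and $\Sigma=\{(x,y):x-y\in C\}$. Given $\eta>0$, choose a compact set $K$ with $\rho(K)\ge1-\eta$. If $z$ is a sufficiently large multiple of a vector of $\Int C$, then $z-K\subset C$.

Let $Y$ have law $\rho$ and be independent of the noise, and let $\nu_n$ be the law of $(\Phi_nz,\Phi_nY)$. By monotonicity, $\nu_n(\Sigma)\ge1-\eta$. We claim that the Ces\`aro means of $\nu_n$ converge weakly to $\nu=\EE[\rho_\w\otimes\rho_\w]$.

Their marginals are tight, so it is enough to test on products $g\otimes h$ of bounded continuous functions. Put $H_n=\int h\circ\Phi_n\,d\rho$. Then $\nu_n(g\otimes h)=\EE[g(\Phi_nz)H_n]$, and $H_n\to\rho_\w(h)$ in $L^1$ by (A4). For $n\ge m$, independence gives
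\[
\EE[g(\Phi_nz)H_m]=\EE\big[\psi_m(\vp^{n-m}(\cdot)z)\big],\qquad\text{where }\psi_m(x)=\EE[g(\Phi_mx)H_m].
\]
The function $\psi_m$ is bounded and continuous. So the Ces\`aro means in $n$ of these quantities converge to $\int\psi_m\,d\rho$. As $m\to\infty$, this integral tends to $\EE[\rho_\w(g)\rho_\w(h)]$, while $\sup_{n\ge m}\EE|H_n-H_m|\to0$. The claim follows.

Since $\Sigma$ is closed, $\nu(\Sigma)\ge1-\eta$. As $\eta$ is arbitrary, $(\rho_\w\otimes\rho_\w)(\Sigma)=1$ almost surely. Hence $\Sigma$ contains $\operatorname{supp}\rho_\w\times\operatorname{supp}\rho_\w$.\qed

\section{Proof of Theorem B}

Throughout this section we assume H1) and I1)--I3). The function $\beta(\w)=\sum_{j\ge1}2^{1-j}b(\theta^{-j}\w)$ is integrable and depends only on the past. It satisfies
\begin{equation}\label{E:beta}
|\vp^n(\theta^{-n}\w)x|\le2^{-n}|x|+\beta(\w).
\end{equation}
If there is an attractor, then
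\begin{equation}\label{E:Abound}
\A(\w)\subset B_{\beta(\w)}\quad\text{almost surely}.
\end{equation}
This follows from \eqref{E:beta} and invariance, because $2^{-n}\sup\{|x|:x\in\A(\theta^{-n}\w)\}\to0$ in probability.

\subsection{Proof of Theorem \ref{T:squeeze}}
We need a quantitative form of Proposition \ref{P:01}. It comes from a Lyapunov function for the backward motion of unordered sets.

\begin{prop}\label{P:hit}
There are $\lambda\in(0,1)$ and $m\ge1$ such that, for every closed unordered set $\Lambda$, every $R\ge1$ and every $n\ge0$,
\[
\PP\big(\vp^n(\w)B_R\cap\Lambda\ne\emptyset\big)\le R\,\lambda^{\lfloor n/m\rfloor}.
\]
\end{prop}
\begin{proof}
Put $R_0=1+24\,\EE\beta$. Let $m$ be given by I3) for the radius $2R_0$. As in \eqref{E:hit}, there is $\delta\in(0,1)$ such that every closed unordered set misses $\vp^m(\w)B_{2R_0}$ with probability at least $\delta$. Define
\[
V(\Lambda)=\min\{1,\ R_0/\dist(0,\Lambda)\},\qquad V(\emptyset)=0.
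\]
Let $\Lambda'=\vp^m(\w)^{-1}\Lambda$ and $\lambda=\max\{\frac56,1-\frac\delta2\}$. We claim that
\begin{equation}\label{E:drift}
\EE\,V(\Lambda')\le\lambda V(\Lambda)
\end{equation}
for every closed unordered $\Lambda$. We may assume $\Lambda\neq\emptyset$. Write $\ell=\dist(0,\Lambda)$.

If $\ell\le R_0$, then $V(\Lambda)=1$. With probability at least $\delta$, the set $\Lambda'$ misses $B_{2R_0}$, and then $V(\Lambda')\le\frac12$. This gives \eqref{E:drift}.

If $\ell>R_0$, then \eqref{E:beta} shows that $\dist(0,\Lambda')\ge2(\ell-\beta(\theta^m\w))$. So $V(\Lambda')\le\frac23V(\Lambda)$ unless $\beta(\theta^m\w)>\ell/4$. This exceptional event has probability at most $4\,\EE\beta/\ell\le\frac16V(\Lambda)$. Again \eqref{E:drift} follows.

Now write $n=jm+i$ with $0\le i<m$. Pull $\Lambda$ back first by the last $i$ maps, and then by the $j$ earlier blocks of $m$ maps. At each stage the set is closed, unordered and independent of the next block. So \eqref{E:drift} gives $\EE\,V(\vp^n(\w)^{-1}\Lambda)\le\lambda^j$. A set that meets $B_R$ has $V\ge1/R$, and Markov's inequality completes the proof.
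\end{proof}

\begin{proof}[Proof of Theorem \ref{T:squeeze}]
Define $\gamma>0$ by $\lambda^{1/m}=e^{-(2k+2)\gamma}$, and let $Z_n=\pi\vp^n(\theta^{-n}\w)B_{e^{\gamma n}}$. On the event $\{\beta\le e^{\gamma n}\}$, the set $Z_n$ lies in the ball of radius $2\|\pi\|e^{\gamma n}$. Apply Proposition \ref{P:hit} to the fibers $\pi^{-1}(u)$, and integrate over $u$ in this ball. We obtain
\[
\EE\big[\vol Z_n;\ \beta\le e^{\gamma n}\big]\le(2\|\pi\|)^ke^{k\gamma n}\cdot e^{\gamma n}\lambda^{n/m-1}=O(e^{-(k+1)\gamma n}).
\]
Since also $\PP(\beta>e^{\gamma n})=O(e^{-\gamma n})$, it follows that
\[
\PP\big(\vol Z_n>e^{-k\gamma n}\big)=O(e^{-\gamma n}).
\]
The same bound holds with $\theta^n\w$ in place of $\w$. The Borel--Cantelli lemma now gives (i) for both choices of $\Phi$. Lemma \ref{L:squeeze}, with $R=e^{\gamma n/2}$ and $\delta=e^{-\gamma n}$, then gives (ii).

Suppose that there is an attractor. Regularity gives H2). By Lemma \ref{L:approx} and I1), $\A(\w)$ is independent of $\F^+$, and in particular of every $\vp^m(\w)$. Choose $R$ with $\PP(\A\subset B_R)>0$, and let $m$ be given by I3) for this $R$. Since $\A(\theta^m\w)=\vp^m(\w)\A(\w)$, condition H3) follows.

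It remains to bound the dimension. By \eqref{E:Abound} and the integrability of $\beta$, we have $\A(\theta^{-n}\w)\subset B_n$ for large $n$. Let $\Phi=\vp^n(\theta^{-n}\w)$ and $x\in\A(\theta^{-n}\w)$. For a unit vector $e\in E$,
\[
|\pi(\Phi(x+e)-\Phi x)|\ge\varepsilon^n/c.
\]
By Lemma \ref{L:cell}, the set $\pi\Phi(x+B_1^E)$ therefore contains the ball of radius $\varepsilon^n/c$ about $\pi\Phi x$. Hence the $\varepsilon^n/c$-neighborhood of $\pi\A(\w)$ lies in $Z_n$, and has volume at most $e^{-k\gamma n}$.

So $\pi\A(\w)$ can be covered by $O(e^{-k\gamma n}\varepsilon^{-kn})$ balls of radius $\varepsilon^n$. This gives the stated bound for $\pi\A(\w)$. It also holds for $\A(\w)$, which is ordered by Theorem \ref{T:attractor}, so that $\pi$ is bi-Lipschitz on it.
\end{proof}

\subsection{Proof of Theorem \ref{T:IM}}
The quadratic cone is regular with $c=2$, so Theorem \ref{T:squeeze} applies. In the proof of Lemma \ref{L:squeeze}, the two terms of $v$ now satisfy \eqref{E:strict}. Therefore Theorem \ref{T:squeeze}(ii) improves to
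\begin{equation}\label{E:strictsq}
|Qv|\le a|Pv|+2e^{-\gamma n}.
\end{equation}

We construct $\M$ by a graph transform at the return times to a good set. At each return, the image of the previous graph is extended by a collar that does not depend on that graph.

\smallskip\noindent\emph{Step 1: the space of graphs.}
Choose $R$ such that $G=\{\beta\le R/5\}$ has positive probability. Put
\[
O=\{v:|Pv|+|Qv|\le R\},\qquad S=\{u\in E:|u|=R\}.
\]
Then $O$ is convex and $B_{7R/10}\subset O\subset B_R$. For $v\in O$ and $u\in E$ with $|u|\ge R$,
\begin{equation}\label{E:O}
|Q(v-u)|\le R-|Pv|\le|P(v-u)|,\qquad\text{so that}\quad v-u\in C.
\end{equation}

Let $\mathcal G$ be the space of $1$-Lipschitz maps $g:E\to E^\perp$ that vanish for $|u|\ge R$. It is a Polish space under the supremum metric. For $g\in\mathcal G$, the set $\Gamma(g)=\{u+g(u):|u|\le R\}$ is an ordered cell in $O$ with rim $S$. By \eqref{E:O}, it surrounds each $v\in O\setminus S$: take the segment from $Pv+g(Pv)$ to $v$. Lemma \ref{L:cell} shows that, for every monotone $\Phi$,
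\begin{equation}\label{E:domain}
P\Phi(\Gamma(g))=P\Phi(O),\quad\text{and this is a $k$-cell with boundary }P\Phi(S).
\end{equation}

\smallskip\noindent\emph{Step 2: the graph transform.}
For $\w\in G$, let $0=t_0<t_1<\cdots$ be the times $t\ge0$ with $\theta^{-t}\w\in G$. Write $\w_j=\theta^{-t_j}\w$ and $\Phi_\w=\vp^{t_1}(\w_1)$. By \eqref{E:beta}, $\Phi_\w(O)\subset B_{7R/10}$.

By \eqref{E:O}, the set $\Phi_\w(S)\cup\{u\in E:|u|\ge R\}$ is ordered. It is thus the graph of a $1$-Lipschitz map on a subset of $E$. By (A5), this map extends to some $h_\w\in\mathcal G$. By (A2), we can choose $h_\w$ measurably with respect to the past.

Put $D_\w=P\Phi_\w(O)$. For $g\in\mathcal G$, let $T_\w g$ be the map whose graph over $D_\w$ is $\Phi_\w(\Gamma(g))$, and which equals $h_\w$ outside $D_\w$. By \eqref{E:domain} this is well defined, and the two definitions agree on the boundary of $D_\w$. Each piece is $1$-Lipschitz, and a segment from $D_\w$ to its complement meets the boundary. Hence $T_\w g\in\mathcal G$, and
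\begin{equation}\label{E:incl}
\Phi_\w(\Gamma(g))\subset\Gamma(T_\w g).
\end{equation}

\smallskip\noindent\emph{Step 3: convergence.}
Let $T_\w^j=T_{\w_0}\circ\cdots\circ T_{\w_{j-1}}$. We claim that, for $g,g'\in\mathcal G$,
\begin{equation}\label{E:disagree}
T^j_\w g(u)\ne T^j_\w g'(u)\quad\Longrightarrow\quad u+T^j_\w g(u)\in\vp^{t_j}(\w_j)(O).
\end{equation}
This is clear for $j=0$. For the inductive step, put $f=T^{j}_{\w_1}g$ and $f'=T^{j}_{\w_1}g'$, and suppose that $T_\w f(u)\ne T_\w f'(u)$. Then $u\in D_\w$, so $u+T_\w f(u)=\Phi_\w(u'+f(u'))$ for some $u'\in B_R^E$. We must have $f(u')\ne f'(u')$, since otherwise this point would also lie on the graph of $T_\w f'$. The inductive hypothesis at $\w_1$ now gives the claim.

By \eqref{E:disagree} and Theorem \ref{T:squeeze}(i), for large $j$ the $2$-Lipschitz map $T^j_\w g-T^j_\w g'$ vanishes outside a set of volume at most $e^{-k\gamma t_j}$. Its supremum norm is therefore at most $2e^{-\gamma t_j}$. So the nested sets $T^j_\w\mathcal G$ have diameters tending to zero, and $g_\w=\lim_jT^j_\w0$ exists in $\mathcal G$. Passing to the limit in \eqref{E:incl} gives
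\[
\Phi_\w(\Gamma(g_{\w_1}))\subset\Gamma(g_\w).
\]

For almost every $\w\in\Omega$, let $t\ge0$ be the least integer with $\theta^{-t}\w\in G$, and define
\[
\M(\w)=\vp^t(\theta^{-t}\w)\,\Gamma(g_{\theta^{-t}\w}).
\]
This set depends measurably on the past. It is an ordered cell, which proves (i). The inclusion just obtained proves (ii).

\smallskip\noindent\emph{Step 4: attraction.}
Let $B$ be bounded. By ergodicity and \eqref{E:beta}, there is $s$ such that $\w'=\theta^s\w\in G$ and $\vp^s(\w)B\subset B_{7R/10}$. Let $x\in B$ and $x'=\vp^s(\w)x$. By \eqref{E:domain}, for each $n$ there is $z_n\in\M(\w')$ with
\[
P\vp^n(\w')z_n=P\vp^n(\w')x'.
\]
By monotonicity, $\vp^j(\w')z_n-\vp^j(\w')x'\notin C\setminus\{0\}$ for $0\le j\le n$.

Let $z$ be a limit point of $(z_n)$ in the compact set $\M(\w')$. Then $v_j=\vp^j(\w')z-\vp^j(\w')x'$ satisfies $|Pv_j|\le|Qv_j|$ for all $j$. By \eqref{E:strictsq},
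\[
|v_j|\le\frac{4}{1-a}\,e^{-\gamma j}
\]
for all $j$ beyond a threshold that does not depend on $x$. The finitely many earlier terms are bounded uniformly in $x$, by \eqref{E:beta}. This proves (iii).

Finally, let $\w\in G$ and $x\in\A(\w)$. By \eqref{E:Abound}, $x\in\vp^{t_j}(\w_j)(O)$ for every $j$. By \eqref{E:domain} and (ii), there is $y_j\in\vp^{t_j}(\w_j)\M(\w_j)\subset\M(\w)$ with $Py_j=Px$. Then \eqref{E:strictsq} gives $y_j\to x$, so $x\in\M(\w)$. For $\w\notin G$, assertion (iv) follows by invariance.\qed

\section{Proof of Theorem C}

\subsection{Proof of Theorem \ref{T:delay}}
We work on the canonical path space of $W$. Let $\theta$ be the time-one shift of increments, and let $\F^+=\sigma(W(t):t\ge0)$. Equation \eqref{E:delay} is solved pathwise by the method of steps. We take for $\vp(\w)$ its time-one map on $X=C([-1,0])$.

\smallskip\noindent\emph{The cone.}
Let $C^+$ consist of the $v\in X$ for which there is $s\in[-1,0]$ with $v\ge0$ on $[-1,s)$ and $v\le0$ on $(s,0]$. The set $C=C^+\cup(-C^+)$ is closed, and it consists of the functions with at most one sign change. Let $E$ be the space of affine functions, and let
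\[
L=\Big\{v:\int_{-1}^0v(t)\,dt=\int_{-1}^0t\,v(t)\,dt=0\Big\}.
\]
If $v\in C^+\cap L$, then $(s-t)v(t)$ is nonnegative and has integral zero, so $v=0$. Thus $C$ is a $2$-cone.

\smallskip\noindent\emph{Condition {\rm H1)}.}
The argument is the simplest case of the zero-counting in \cite{MP,MPS96}. Let $x$ and $y$ be solutions with the same noise, and put $w(t)=e^{\mu t}(x(t)-y(t))$. Since $f$ is strictly decreasing,
\[
\operatorname{sign}w'(t)=-\operatorname{sign}w(t-1),\qquad t>0.
\]
Suppose that the initial difference lies in $C^+\setminus\{0\}$, with $s$ as above. If $s=0$, then $w$ is nonincreasing on $[0,1]$. If $s<0$, then $w(0)\le0$, and $w$ is nonincreasing on $[0,s+1]$ and nondecreasing on $[s+1,1]$. In both cases $w$ is nonconstant on $[0,1]$ and changes sign there at most once. This proves H1).

In both cases, moreover, $w(1)=0$ implies that $w$ does not change sign on $[0,1]$. Then $w$ is monotone and nonconstant on $[1,2]$, so $w(2)\ne0$. Thus
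\begin{equation}\label{E:eval}
x-y\in C\setminus\{0\}\quad\Longrightarrow\quad\Pi\vp^2(\w)x\ne\Pi\vp^2(\w)y.
\end{equation}

\smallskip\noindent\emph{Condition {\rm H2)}.}
Let $z(t)=\sigma\int_{-\infty}^te^{-\mu(t-s)}dW(s)$, defined by integration by parts. Like $W$, it grows at most polynomially. Put $M=1+\sup|f|/\mu$. For a solution $x$, the function $y=x-z$ satisfies $y'=-\mu y+f(x(t-1))$. Hence the compact set
\[
K(\w)=z|_{[-1,0]}+\{y\in X:\ |y|\le M,\ \operatorname{Lip}y\le2\mu M\}
\]
absorbs bounded sets in the pullback sense. By (A3), there is a pullback attractor $\A(\w)\subset K(\w)$.

So there is a constant $\ell$ that bounds both the norm and the Lipschitz constant of every $v\in\A(\w)-\A(\w)$. Let $e$ be affine with $|e|\ge3\ell$. If the slope of $e$ exceeds $\ell$ in modulus, then $v+e$ is monotone. Otherwise $|e(t)|\ge2\ell$ for all $t$, and $v+e$ has no zero. Thus $v\in U_{3\ell}$.

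\smallskip\noindent\emph{Condition {\rm H3)}.}
Let $V_\pm$ be the event that $\pm z>M$ on $[-1,0]$. On $V_+$ every element of $\A(\w)$ is a strictly positive function, and on $V_-$ every element is strictly negative. The difference of a positive and a negative function lies in $C\setminus\{0\}$. So it suffices to prove that $\PP(V_\pm\mid\F^+)>0$ almost surely.

Let $\eta\ge0$ be smooth, nonzero and supported in $(-2,-1)$. For $j\in\mathbb Z$, let $\tau_j$ be the translation that adds $j\int_0^t\eta$ to $W(t)$. It leaves $W|_{[0,\infty)}$ unchanged, and it preserves null sets by (A6). On $[-1,0]$ it adds $j\sigma e^{-\mu t}\int e^{\mu s}\eta(s)\,ds$ to $z(t)$. Therefore the sets $\tau_j^{-1}V_+$, $j\in\mathbb Z$, cover $\Omega$.

Suppose that $B\in\F^+$ and $\PP(B\cap V_+)=0$. Then, for all $j$,
\[
\PP(B\cap\tau_j^{-1}V_+)=\PP\big(\tau_j^{-1}(B\cap V_+)\big)=0,
\]
so $\PP(B)=0$. The same argument applies to $V_-$. This proves H3).

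\smallskip\noindent\emph{Conclusion.}
By Theorem \ref{T:attractor}, $\A(\w)$ is ordered and is homeomorphic to a cellular subset of the plane. By \eqref{E:eval}, $\Pi$ is injective on $\A(\theta^2\w)=\vp^2(\w)\A(\w)$. Its image is thus a continuum, which does not separate the plane by (A1).

Again by \eqref{E:eval}, the zero set of $h(\w,x)=|\Pi\vp^2(\w)x-u|$ is unordered for each $u\in\R^2$. Proposition \ref{P:01} gives $\PP(u\in\Pi\A(\theta^2\w))=0$. By Fubini's theorem the area of the image is zero almost surely. Since $\theta$ preserves $\PP$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{T:SDE}}
Let $\ell=\sup\|Df\|$. The invertible matrices that map $C$ into $C$ form a closed subsemigroup of $GL_d(\R)$. By the Lie product formula, it contains $e^{tJ}$ for all $t\ge0$ and all $J$ in the closed convex hull of $\{Df(x)\}$. Hence it contains the fundamental matrix of $v'=J(t)v$ for every continuous $J(t)$ with values in this hull.

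Differences of solutions satisfy such an equation, and so do solutions of the variational equation. Thus $\vp_t(\w)$ is monotone, $D\vp_t(\w)(x)$ is invertible and preserves $C$, and
\[
|\vp_t(\w)x-\vp_t(\w)y|\ge e^{-\ell t}|x-y|.
\]

For a solution $x$, the function $y=x-\sigma W$ satisfies
\[
\frac d{dt}|y|^2\le-c_2|y|^2+2c_1+\ell^2|\sigma W|^2/c_2.
\]
Choose $T$ with $e^{-c_2T/2}\le\frac12$. Then $\vp=\vp_T$ satisfies I1) and I2). Together with \eqref{E:beta}, the same inequality gives a pullback absorbing ball. So (A3) gives an attractor.

To verify I3), fix $R$ and a nonzero vector $e=\sigma\xi\in\Int C$. For the zero noise path $\w^0$, the set $\vp_T(\w^0)B_R$ lies in some ball $B_{R_1}$. Choose $s$ so large that $se+B_{2R_1+2}\subset C\setminus\{0\}$. Let $\w^1$ be the path that vanishes on $[0,T-\tau]$ and then rises linearly to $s\xi$. As $\tau\to0$,
\[
\vp_T(\w^1)x\to\vp_T(\w^0)x+se\quad\text{uniformly on }B_R.
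\]
Fix $\tau$ such that the error is less than $1$. By Gronwall's inequality, $\vp_T(\w)x$ depends continuously on $\w|_{[0,T]}$, uniformly in $x$. So $\vp_T(\w)B_R-\vp_T(\w')B_R\subset C\setminus\{0\}$ for all $\w$ near $\w^1$ and all $\w'$ near $\w^0$. Wiener measure has full support, and I3) follows with $m=1$. Theorems \ref{T:attractor} and \ref{T:squeeze} now give (i).

For (ii) we first show that there is a constant $K$ such that
\begin{equation}\label{E:wedge}
\|{\textstyle\bigwedge^k}N\|\le K\,|\det(\pi N|_E)|\quad\text{for all invertible $N$ with }NC\subset C.
\end{equation}
Choose bases of $E$ and $L$. Let $Y$ range over a small cube of matrices $E\to L$, centered at $0$, on which $(I+Y)E\subset C$. The function $q(Y)=\det(\pi N(I+Y)|_E)$ has no zero on the cube, because $\pi$ is injective on the subspace $N(I+Y)E\subset C$. It is affine in each entry of $Y$, so $q(0)$ is the mean of its values at the vertices. These values have a common sign. Hence $|q(Y)|\le2^{k(d-k)}|q(0)|$ on the whole cube.

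Let $\zeta$ be a unit $k$-vector of $E$. Regularity gives $|\bigwedge^k(N(I+Y))\zeta|\le c^k|q(Y)|$. The $k$-vectors $\bigwedge^k(I+Y)\zeta$ represent an open set of $k$-planes, so they span $\bigwedge^k\R^d$. This proves \eqref{E:wedge}.

Now let $\Phi=\vp_{nT}(\w)$. On each affine plane $y+E$, the map $\pi\Phi$ is $C^1$ and injective. Apply the change of variables formula on these planes and integrate over $y\in L$. By \eqref{E:wedge} and Theorem \ref{T:squeeze}(i), for large $n$,
\[
\int_{B_R}\|{\textstyle\bigwedge^k}D\Phi(x)\|\,dx\le K_R\vol\pi\Phi(B_R)\le K_R\,e^{-k\gamma n},
\]
where $K_R$ does not depend on $n$. Therefore
\[
\sum_ne^{k\gamma n/2}\|{\textstyle\bigwedge^k}D\vp_{nT}(\w)(x)\|<\infty
\]
for almost every $x$. Since $Df$ is bounded, the intermediate times cost only a constant factor. This proves (ii).\qed

\begin{proof}[Proof of Theorem C]
Part (i) is Theorem \ref{T:delay}. In part (ii), $d\ge3$, and $f$ satisfies the smoothness and growth assumptions of Theorem \ref{T:SDE}. Each $f_i$ depends only on $x_{i-1},x_i,x_{i+1}$, with indices taken mod $d$. The feedback conditions are
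\[
\partial_{i+1}f_i\ge0,\quad\partial_if_{i+1}\ge0\quad(1\le i<d),\qquad\partial_df_1\le0,\quad\partial_1f_d\le0.
\]
Let $C$ be the set of vectors with at most one sign change, zero entries being ignored. Let $E$ be the plane of arithmetic progressions, and let $L=\{v:\sum v_i=\sum iv_i=0\}$. As in the delay case, $L\cap C=\{0\}$. A nonzero vector of $E$ is strictly monotone or constant, so it lies in $\Int C$. Thus $C$ is a regular $2$-cone.

The following operations preserve $C$:
\begin{itemize}
\item multiplying an entry by a positive number;
\item adding to an entry a positive multiple of an adjacent entry;
\item subtracting from one end entry a positive multiple of the other.
\end{itemize}
The matrix $Df(x)$ is a sum of generators of these operations. So $e^{tDf(x)}C\subset C$ by the Lie product formula. If $\sigma$ is invertible, its range meets $\Int C$ and the stationary measure is absolutely continuous. Theorem \ref{T:SDE} then applies with $k=2$.
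\end{proof}

\appendix
\section{Standard results}

\begin{itemize}
\item[(A1)] A continuous injection of $B_1^E$ into $E$ maps the open ball onto the interior of the image, and the sphere onto its boundary. A subset of $\R^k$ with empty interior has topological dimension at most $k-1$. If two compact subsets of $\R^2$ are homeomorphic and one separates the plane, so does the other. See \cite{HW}.

\item[(A2)] Let $\Omega'$ be a complete $\sigma$-finite measure space, $Y$ a Polish space, and $Z\subset\Omega'\times Y$ a measurable set. Then the projection of $Z$ to $\Omega'$ is measurable. On this projection there is a measurable map into $Y$ whose graph lies in $Z$. See \cite[Chapter III]{CV}.

\item[(A3)] If a continuous random dynamical system has a random compact set $K(\w)$ that absorbs every bounded set in the pullback sense, then it has a pullback attractor $\A(\w)\subset K(\w)$. See \cite{CDF}.

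\item[(A4)] Assume I1), and let $\rho$ be a stationary probability measure, that is, $\EE[\vp(\w)_*\rho]=\rho$. Then $\vp^n(\theta^{-n}\w)_*\rho$ converges weakly, almost surely, to a probability measure $\rho_\w$, called the \emph{sample measure}. See \cite[Chapters 1 and 2]{Ar}.

\item[(A5)] (Kirszbraun.) A $1$-Lipschitz map from a subset of a Hilbert space into a Hilbert space has a $1$-Lipschitz extension to the whole space.

\item[(A6)] The derivative of fractional Brownian motion is a stationary Gaussian generalized process with spectral density proportional to $|\xi|^{1-2H}$. In particular, the shift of increments is mixing. If $\int|\hat\eta(\xi)|^2|\xi|^{2H-1}d\xi<\infty$, then by the Cameron--Martin theorem the laws of $W(t)$ and $W(t)+\int_0^t\eta$ are equivalent. This holds for every smooth $\eta$ with compact support. See \cite[Chapter 2]{Bo} for the Cameron--Martin theorem.
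\end{itemize}

\end{document}
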